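\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\title{Tensor product inclusions for Kac--Moody algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{CFS}, Chari, Fourier and Sagaki order the pairs of dominant weights with a given sum, and conjecture that the tensor product $L(\lambda)\otimes L(\mu)$ grows along this order. The conjecture has since been posed for all symmetrizable Kac--Moody algebras. We study it for the infinite dimensional Kac--Moody algebras of rank two. We prove that saturated supports always grow along the order. We also prove the conjectured inclusion of modules whenever the highest weights satisfy an explicit bound in terms of the Cartan matrix, and for certain pairs of arbitrary size. Both results come from a positive rule for tensor product multiplicities in which the two factors play identical roles.
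\end{abstract}

\section{Introduction}

Differences of products of Schur functions were studied by Lam, Postnikov and Pylyavskyy in \cite{LPP}. They predicted that, when the sum of two partitions is fixed, bringing the partitions closer together can only increase the Littlewood--Richardson coefficients. Dobrovolska and Pylyavskyy \cite{DP} proved that nonzero coefficients stay nonzero, and Speyer \cite{Speyer} recently proved the full statement. Chari, Fourier and Sagaki \cite{CFS} expressed the problem in terms of coroots, and in this form it makes sense for every symmetrizable Kac--Moody algebra $\g$.

Write $L(\lambda)$ for the irreducible $\g$-module with dominant integral highest weight $\lambda$.

\begin{definition}
For dominant integral weights with $\lambda+\mu=\lambda'+\mu'$, we write $(\lambda,\mu)\preceq(\lambda',\mu')$ if
\begin{equation}\label{eq:order}
\min\{\langle\lambda,\kappa\rangle,\langle\mu,\kappa\rangle\}\leq
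\min\{\langle\lambda',\kappa\rangle,\langle\mu',\kappa\rangle\}
\end{equation}
for every positive real coroot $\kappa$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture~1.1]{GJ}}]\label{conj}
If $(\lambda,\mu)\preceq(\lambda',\mu')$, then there is an inclusion of $\g$-modules
\begin{equation}\label{eq:incl}
L(\lambda)\otimes L(\mu)\hookrightarrow L(\lambda')\otimes L(\mu').
\end{equation}
\end{conjecture}

The Kac--Moody version goes back to a question of Biswal and Gaussent; see \cite[Section~1.2]{GJ}. It has a weaker, asymptotic form. The \emph{saturated support} of $(\lambda,\mu)$ is the set of dominant integral weights $\nu$ such that $L(N\nu)$ occurs in $L(N\lambda)\otimes L(N\mu)$ for some $N\geq1$. Conjecture~\ref{conj} implies that saturated supports grow along $\preceq$.

Goertzen and Jeralds \cite{GJ} prove containment of supports for $A_1^{(1)}$, and the conjecture itself is proved in affine type $A$ in \cite{AffLP}. For the finite types of rank two, see Barth and Kus \cite{BK}. Much less is known in indefinite type, where the general result of \cite{GJ} is containment of saturated supports in the special case $\lambda'=\mu'$.

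From now on $\g$ is the Kac--Moody algebra with Cartan matrix
\[
\bigl(\langle\alpha_j,\alpha_i^\vee\rangle\bigr)_{i,j}=\begin{pmatrix}2&-a_1\\-a_2&2\end{pmatrix},\qquad a_1a_2\geq4 .
\]
This covers $A_1^{(1)}$, $A_2^{(2)}$ and all the hyperbolic algebras of rank two. We put
\[
\lambda_i=\langle\lambda,\alpha_i^\vee\rangle,\qquad
\theta=\frac12\left(1+\sqrt{1-\frac4{a_1a_2}}\right).
\]
The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Let $(\lambda,\mu)\preceq(\lambda',\mu')$.
\begin{enumerate}
\item The saturated support of $(\lambda,\mu)$ is contained in that of $(\lambda',\mu')$.
\item The inclusion \eqref{eq:incl} exists if $\lambda_i,\mu_i\leq\theta a_i$ for $i=1,2$.
\item The inclusion \eqref{eq:incl} exists if $\lambda_2'=\lambda_2$ and either $\lambda_1'=\mu_1$ or $\lambda_2,\mu_2\leq\theta a_2$. The same holds with the indices $1$ and $2$ exchanged.
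\end{enumerate}
\end{theorem}

Part (1) settles the saturated form of the conjecture for all these algebras. When $a_1,a_2\geq2$, the hypothesis of (2) says simply that $\lambda_i,\mu_i<a_i$. It places no restriction on the summands being compared. Thus, once the coordinates of $\lambda$ and $\mu$ are fixed, the conjecture holds for all but finitely many symmetric Cartan matrices of rank two. Part (3) gives the conjecture whenever $\lambda+\mu$ is a multiple of a fundamental weight, and whenever the two pairs differ by an exchange of one coordinate. We do not prove \eqref{eq:incl} for all weights. The step that is missing is identified in Remark~\ref{rem:gap}.

The proof has two parts. First, we take an element of the crystal $B(\infty)$ and strip simple roots from its two ends simultaneously. This records it as a pair of integer sequences, one for each tensor factor, with prescribed sum. Each sequence is constrained only by inequalities between consecutive terms (Theorem~\ref{thm:rule}). Second, we regard the two sequences as piecewise linear paths, shear one of them, and exchange their initial segments. A concavity argument replaces this exchange in the proof of (1).

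The strategy of fixing half of the coordinates in a model that is symmetric in the two factors is due to Speyer \cite{Speyer} in type $A$. The exchange of segments is a form of the reflection principle, close to the cell transfer of Lam and Pylyavskyy \cite{LP}. The one-sided version of our inequalities is Nakashima's polyhedral realization in rank two \cite{Nak}.

\subsection*{Structure of the paper}
Section~\ref{sec:background} collects the facts we need about crystals and about weights in rank two. Admissible sequences are defined in Section~\ref{sec:adm}. In Section~\ref{sec:rule} we attach a pair of them to each crystal element and obtain the multiplicity rule. In Section~\ref{sec:transfer} we turn admissible pairs for $(\lambda,\mu)$ into admissible pairs for $(\lambda',\mu')$. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and closes with an example.

\section{Background}\label{sec:background}

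Indices of $\alpha_k$, $\alpha_k^\vee$, $a_k$ and of the crystal operators and functions are read modulo $2$.

\subsection{Crystals and tensor products}

Let $B(\infty)$ be the crystal of the negative part of the quantized enveloping algebra. We write $1$ for its highest element, $e_i,f_i$ for the Kashiwara operators, and $\eps_i(b)=\max\{n: e_i^nb\neq0\}$. Their conjugates by Kashiwara's involution $*$ are $e_i^*,f_i^*,\eps_i^*$. We use three standard facts.

First, let $c_\beta(\lambda,\mu)$ be the multiplicity of $L(\lambda+\mu-\beta)$ in $L(\lambda)\otimes L(\mu)$. The tensor product rule and the description of $B(\mu)$ inside $B(\infty)$ give \cite{Kas95}
\begin{equation}\label{eq:mult}
c_\beta(\lambda,\mu)=\#\{b\in B(\infty):\ \wt b=-\beta,\ \eps_i(b)\leq\lambda_i,\ \eps_i^*(b)\leq\mu_i\text{ for }i=1,2\}.
\end{equation}
By complete reducibility, \eqref{eq:incl} means that $c_\beta(\lambda,\mu)\leq c_\beta(\lambda',\mu')$ for all $\beta$. These numbers depend only on the coordinates $\lambda_i,\mu_i$, so we identify a weight $\xi$ with $(\xi_1,\xi_2)\in\R^2$. We set $\omega_1=(1,0)$ and $\omega_2=(0,1)$.

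The second fact is the tensor product rule for Kashiwara's embedding $B(\infty)\to B(\infty)\otimes B_i$ \cite{Kas93}. Let $b=(f_i^*)^tb'$ with $\eps_i^*(b')=0$. Then
\begin{equation}\label{eq:embed}
\eps_i(b)=\max\{\eps_i(b'),\ t-\langle\wt b',\alpha_i^\vee\rangle\},\qquad \eps_j(b)=\eps_j(b')\quad(j\neq i),
\end{equation}
and
\begin{equation}\label{eq:embed2}
e_i^{\eps_i(b)}b=(f_i^*)^{t-z}e_i^{\eps_i(b')}b',\qquad\text{where } z=\eps_i(b)-\eps_i(b').
\end{equation}
The same formulas hold with starred and unstarred symbols exchanged.

Finally, fix an integer $j$. The \emph{$j$-string} of $b$ is the sequence $(d_k)_{k\geq j}$ given by $d_j=\eps_j(b)$, $d_{j+1}=\eps_{j+1}(e_j^{d_j}b)$, and so on. It has finite support. Put
\[
\sigma_k=d_k+\sum_{l>k}\langle\alpha_l,\alpha_k^\vee\rangle d_l .
\]
Iterating Kashiwara's embedding and applying $*$ gives the third fact.

\begin{lemma}[\cite{Kas93,NZ}]\label{lem:NZ}
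We have $\eps_i^*(b)=\max\{\sigma_k:k\equiv i \bmod 2\}$. The $j$-string of $f_i^*b$ is obtained by adding $1$ to $d_k$, where $k\equiv i$ is the smallest index attaining this maximum.
\end{lemma}

\subsection{Weights as sequences}

To a weight $\xi\in\R^2$ we attach the sequence $(\xi[k])_{k\in\Z}$ defined by
\begin{equation}\label{eq:rec}
\xi[0]=-\xi_2,\qquad \xi[1]=\xi_1,\qquad \xi[k]+\xi[k+2]=a_k\,\xi[k+1].
\end{equation}
For $k\geq1$, the number $\xi[k]$ is the value of $\xi$ on the real coroot $r_1r_2\cdots r_{k-1}\alpha_k^\vee$, where $r_k$ is the reflection in $\alpha_k$. Exchanging the labels of the two simple roots replaces $\xi[k]$ by $-\xi[1-k]$. We abbreviate
\[
g_k=\omega_1[k],\qquad h_k=\omega_2[k],\qquad \zeta=\Bigl(\frac1{\theta a_2},\,-1\Bigr).
\]
The recursion gives $g_kh_{k+1}-g_{k+1}h_k=1$ for all $k$. Hence a weight is determined by any two consecutive terms:
\begin{equation}\label{eq:coords}
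\xi_1=h_{k+1}\xi[k]-h_k\xi[k+1],\qquad \xi_2=g_k\xi[k+1]-g_{k+1}\xi[k].
\end{equation}

\begin{lemma}\label{lem:seq}
\begin{enumerate}
\item If $\xi[p]=0<\xi[p+1]$, then $\xi[k]>0$ for $k>p$ and $\xi[k]<0$ for $k<p$. In particular $g_k>0$ for $k\geq1$, and $h_k>0$ for $k\geq2$.
\item If $\xi[p]\geq0$ and $\xi[k]\geq0$, then $\xi[j]\geq0$ for $p\leq j\leq k$.
\item We have $\theta a_2h_k<g_k$ for all $k$.
\item The cone $C=\{\xi:\xi[k]\geq0\text{ for all }k\geq1\}$ is the union of $\R_{\geq0}\omega_1+\R_{\geq0}\omega_2$ and $\R_{\geq0}\omega_1+\R_{\geq0}\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $v_k=\xi[k]/\sqrt{a_k}$ satisfies $v_k+v_{k+2}=\sqrt{a_1a_2}\,v_{k+1}$, and $\sqrt{a_1a_2}\geq2$. If $v_p=0<v_{p+1}$, then $v$ is convex, increasing and unbounded for $k\geq p$, and $v_{p-k}=-v_{p+k}$. This proves (1). For (2), write $\xi$ as a combination of a weight vanishing at $p$ and a weight vanishing at $k$, and apply (1).

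Let $\tau=\theta\sqrt{a_1a_2}\geq1$. Since $\theta(1-\theta)=1/(a_1a_2)$, we have $\tau+\tau^{-1}=\sqrt{a_1a_2}$. For $\xi=\zeta$ we find $v_1=\tau^{-1}v_0$, so $v_k=\tau^{-k}v_0>0$. This is (3). It also shows that $\zeta[k]/g_k\to0$ as $k\to\infty$. Hence, for $q\geq0$, the weight $p\omega_1+q\zeta$ lies in $C$ exactly when $p\geq0$. The same is true of $p\omega_1+q\omega_2$, because $h_1=0$. This proves (4).
\end{proof}

\section{Admissible sequences}\label{sec:adm}

\begin{definition}
A \emph{profile} of degree $\beta$ is a finitely supported integer sequence $x=(x_k)_{k\geq1}$ with $\beta=x_1\alpha_1+x_2\alpha_2$. To it we attach the numbers
\begin{equation}\label{eq:zu}
z_k=\max\{0,\ x_k+x_{k+2}-a_kx_{k+1}\},\qquad u_k=x_k-x_{k+2}+z_k .
\end{equation}
\end{definition}

Fix a profile. Given a real sequence $s=(s_k)_{k\geq1}$, let $\xi^k(s)$ be the weight with
\[
\xi^k(s)[k]=s_k-z_k,\qquad \xi^k(s)[k+1]=s_{k+1}.
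\]
If solutions of \eqref{eq:rec} are viewed as straight lines, then $s$ is a path that drops by $z_k$ at time $k$ and then follows the line $\xi^k(s)$.

\begin{definition}\label{def:adm}
A finitely supported real sequence $s$ is \emph{$\lambda$-admissible} if
\begin{itemize}
\item[(A1)] $\xi^k(s)_1\geq0$, that is, $h_ks_{k+1}\leq h_{k+1}(s_k-z_k)$, for all $k\geq1$;
\item[(A2)] $\xi^k(s)_2\leq\lambda_2$, that is, $g_ks_{k+1}\leq g_{k+1}(s_k-z_k)+\lambda_2$, for all $k\geq1$;
\item[(A3)] $s_1\leq\lambda_1$.
\end{itemize}
We denote by $P_x(\lambda,\mu)$ the set of pairs $(s,t)$ such that $s$ is $\lambda$-admissible, $t$ is $\mu$-admissible, and $s_k+t_k=u_k$ for all $k$.
\end{definition}

\begin{remark}\label{rem:poly}
By descending induction, (A1) and finiteness of the support imply $s_k\geq z_k$ for all $k$. So $0\leq s_k,t_k\leq u_k$ on $P_x(\lambda,\mu)$, and this set is a rational polytope when $\lambda$ and $\mu$ are integral.
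\end{remark}

For integer sequences and small weights, the first condition can be omitted.

\begin{lemma}\label{lem:redundant}
Let $0\leq m\leq\theta a_2$. A finitely supported integer sequence $t$ with $\xi^k(t)_2\leq m$ for all $k$ satisfies (A1).
\end{lemma}

\begin{proof}
We use descending induction on $k$. Assume that $t_{k+1}\geq0$, and put $\xi=\xi^k(t)$. Then $\xi_1g_{k+1}+\xi_2h_{k+1}\geq0$, so
\[
\xi_1\geq-m\,h_{k+1}/g_{k+1}>-1
\]
by Lemma~\ref{lem:seq}(3). Since $\xi_1$ is an integer by \eqref{eq:coords}, we get $\xi_1\geq0$. This is (A1) at $k$, and it implies $t_k\geq z_k\geq0$.
\end{proof}

\section{Constructing a pair of sequences from a crystal element}\label{sec:rule}

In this section we identify the set counted in \eqref{eq:mult} with the integer points of the polytopes $P_x(\lambda,\mu)$.

\subsection{Cores}

An element $b_0$ is an \emph{$i$-core} if $\eps_i(b_0)=\eps_i^*(b_0)=0$. The \emph{$i$-core of $b$} is obtained by applying $e_i^*$ as often as possible, and then $e_i$ as often as possible. The following lemma is well known; see \cite{KS,TW}.

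\begin{lemma}\label{lem:core}
The $i$-core of any element is an $i$-core, and its formation commutes with $*$. Let $b_0$ be an $i$-core, let $r\geq0$, and put $z=\max\{0,r-\langle\wt b_0,\alpha_i^\vee\rangle\}$. Then $(\eps_i,\eps_i^*)$ is a bijection from the elements with $i$-core $b_0$ and weight $\wt b_0-r\alpha_i$ onto
\[
\{(s,t)\in\Z^2:\ s,t\geq z,\ s+t=r+z\}.
\]
Its inverse is $(s,t)\mapsto(f_i^*)^tf_i^{s-z}b_0$.
\end{lemma}

\begin{proof}
Every $b$ is uniquely of the form $(f_i^*)^tf_i^pb_0$ with $\eps_i(b_0)=0$ and $\eps_i^*(f_i^pb_0)=0$. Put $n=\langle\wt b_0,\alpha_i^\vee\rangle$. By the starred form of \eqref{eq:embed}, the second condition says that $\eps_i^*(b_0)=0$ and $p\leq n$. With $r=p+t$, the possible values of $p$ are $0\leq p\leq\min\{r,n\}=r-z$. By \eqref{eq:embed},
\[
\eps_i(b)=\max\{p,\ t-n+2p\}=p+z .
\]
This gives the bijection. By \eqref{eq:embed2}, applying $e_i$ first and $e_i^*$ second also leads to $b_0$, which gives the compatibility with $*$.
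\end{proof}

\subsection{An invariant of strings}

Let $p<j$, and let $(d_k)_{k\geq j}$ be the $j$-string of $b$. For $k\geq j$ put $\ell_k=\xi[p]$, where $\xi$ is the weight with $\xi[k]=d_k$ and $\xi[k+1]=d_{k+1}$. We define
\[
E^j_p(b)=\min_{k\geq j}\ell_k .
\]
Part (2) of the next lemma is a form of Nakashima's description of highest weight crystals in rank two \cite{Nak}. We include a proof, since it follows from the same computation as part (1).

\begin{lemma}\label{lem:invariant}
For every $b\in B(\infty)$ we have
\begin{enumerate}
\item $E_p^j(f_j^*b)=E_p^j(b)$;
\item $\eps_{j-1}(b)=-E^j_{j-1}(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights defining $\ell_k$ and $\ell_{k+1}$ agree at the index $k+1$. At the index $k$ their difference is $d_k+d_{k+2}-a_kd_{k+1}=\sigma_k-\sigma_{k+2}$. By Lemma~\ref{lem:seq}(1),
\begin{equation}\label{eq:sign}
\ell_k-\ell_{k+1}\ \text{ is a positive multiple of }\ \sigma_k-\sigma_{k+2}.
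\end{equation}

Suppose that $f_i^*$ adds $1$ to $d_k$. Among the numbers $\ell_l$, only $\ell_{k-1}$ and $\ell_k$ can change. The operator raises $\sigma_k$ by $1$, raises $\sigma_{k-2}$ by $2$, and fixes $\sigma_{k+2}$. By Lemma~\ref{lem:NZ}, the inequality $\sigma_k\geq\sigma_{k+2}$ holds both before and after it acts. If $k\geq j+2$, the same is true of $\sigma_{k-2}\leq\sigma_k$, which is strict beforehand. So by \eqref{eq:sign}, both before and after,
\[
\ell_k\geq\ell_{k+1},\qquad\text{and}\qquad \ell_{k-1}\geq\ell_{k-2}\ \text{ if }k\geq j+2 .
\]
Therefore $E_p^j$ is unchanged unless $k=j+1$. This proves (1). If $k=j+1$, then $\min_{l>j}\ell_l$ is still unchanged.

For (2), take $p=j-1$. Both sides vanish at $b=1$, and both are invariant under $f_j^*$. It remains to pass from $b$ to $c=f_i^*b$, where $i=j-1$. Now $\ell_j=a_id_j-d_{j+1}$ decreases by $1$ if $k=j+1$, and is unchanged otherwise. In either case
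\[
-E_p^j(c)=\max\{-E_p^j(b),\,-\ell_j(c)\}.
\]
On the other hand, $-\langle\wt c,\alpha_i^\vee\rangle=\sigma_{j+1}(c)-\ell_j(c)$. So \eqref{eq:embed} gives
\[
\eps_i(c)=\max\{\eps_i(b),\ -\ell_j(c)-(\eps_i^*(c)-\sigma_{j+1}(c))\}.
\]
If $k=j+1$, then $\eps_i^*(c)=\sigma_{j+1}(c)$, and the two maxima agree by induction. If $k>j+1$, then $\eps_i^*(c)\geq\sigma_{j+1}(c)$ and $-\ell_j(c)=-\ell_j(b)\leq\eps_i(b)$. Both maxima then equal $\eps_i(b)$.
\end{proof}

\subsection{The main construction}

Given $b\in B(\infty)$, put $b_1=b$ and let $b_{k+1}$ be the $k$-core of $b_k$. Since $1$ is the only element killed by both $e_1$ and $e_2$, we have $b_k=1$ for large $k$. Define $x$, $s$ and $t$ by
\[
-\wt b_k=x_k\alpha_k+x_{k+1}\alpha_{k+1},\qquad s_k=\eps_k(b_k),\qquad t_k=\eps_k^*(b_k).
\]
The definition of $x$ is consistent because $\wt b_{k+1}-\wt b_k$ is a multiple of $\alpha_k$.

\begin{theorem}\label{thm:rule}
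The map $b\mapsto(x,s,t)$ identifies the set in \eqref{eq:mult} with the set of triples in which $x$ is a profile of degree $\beta$ and $(s,t)$ is an integer point of $P_x(\lambda,\mu)$. In particular,
\[
c_\beta(\lambda,\mu)=\sum_{x\text{ of degree }\beta}\#\{\text{integer points of }P_x(\lambda,\mu)\}.
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:core} to $b_k$. Here $r=x_k-x_{k+2}$ and $\langle\wt b_{k+1},\alpha_k^\vee\rangle=a_kx_{k+1}-2x_{k+2}$, so $z=z_k$. Therefore
\begin{equation}\label{eq:rebuild}
s_k+t_k=u_k,\qquad b_k=(f_k^*)^{t_k}f_k^{s_k-z_k}b_{k+1}.
\end{equation}
In particular the map is injective.

The $j$-string of $f_j^{s_j-z_j}b_{j+1}$ consists of $s_j-z_j$ followed by the $(j+1)$-string of $b_{j+1}$, whose first entry is $s_{j+1}$. By Lemma~\ref{lem:invariant}(1) and \eqref{eq:rebuild},
\[
E_p^j(b_j)=\min\{\xi^j(s)[p],\ E_p^{j+1}(b_{j+1})\}.
\]
Iterating, and using Lemma~\ref{lem:invariant}(2), we obtain
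\begin{equation}\label{eq:key}
\eps_j(b_{j+1})=-\min_{k>j}\ \xi^k(s)[j]\qquad(j\geq0).
\end{equation}
The involution $*$ preserves $x$ and exchanges $s$ and $t$. So the same formula holds for $\eps_j^*$ with $t$ in place of $s$.

For $j=1$ the left side of \eqref{eq:key} is zero, so $s$ and $t$ satisfy (A1). For $j=0$ the formula reads $\eps_2(b)=\max_k\xi^k(s)_2$. Also $\eps_1(b)=s_1$. Hence the inequalities in \eqref{eq:mult} are exactly (A2) and (A3), for $s$ with $\lambda$ and for $t$ with $\mu$.

It remains to show that a triple $(x,s,t)$ comes from a crystal element whenever $s$ and $t$ are finitely supported integer sequences satisfying (A1) and $s+t=u$. Put $b_k=1$ for large $k$. Suppose that $b_{j+1}$ has been constructed for some $j\geq1$, with the prescribed data at all indices $k>j$. Then \eqref{eq:key} applies to it. For $k>j$ we have $\xi^k(s)[1]\geq0$ by (A1), and $\xi^k(s)[k]\geq0$ by Remark~\ref{rem:poly}. Lemma~\ref{lem:seq}(2) gives $\xi^k(s)[j]\geq0$, so $\eps_j(b_{j+1})=0$. In the same way $\eps_j^*(b_{j+1})=0$. Thus $b_{j+1}$ is a $j$-core. Since $s_j,t_j\geq z_j$, we have $x_j-x_{j+2}=s_j+t_j-z_j\geq0$, and Lemma~\ref{lem:core} provides $b_j$.
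\end{proof}

\section{Constructing new admissible pairs from old ones}\label{sec:transfer}

Throughout this section we fix a profile $x$ and weights with $\lambda+\mu=\lambda'+\mu'$ such that
\begin{equation}\label{eq:setup}
\lambda_2'=\lambda_2,\qquad \lambda_1'\leq\lambda_1,\qquad \eta:=\lambda'-\mu\in C .
\end{equation}
Thus $\mu'=\lambda-\eta$, $\eta_1\geq0$ and $\eta_2=\lambda_2-\mu_2$.

We call $(y,y')\in\R^2$ a \emph{$k$-step} if
\[
h_ky'\leq h_{k+1}(y-z_k)\qquad\text{and}\qquad g_ky'\leq g_{k+1}(y-z_k)+\lambda_2 .
\]
A $k$-step remains a $k$-step when $y$ is increased or $y'$ is decreased.

Let $(s,t)\in P_x(\lambda,\mu)$. If $s_1\leq\lambda_1'$, then $(s,t)$ already lies in $P_x(\lambda',\mu')$. Otherwise we consider the sheared sequence
\[
T_k=t_k+\eta[k].
\]
We have $\xi^k(T)=\xi^k(t)+\eta$, so every $(T_k,T_{k+1})$ is a $k$-step, as is every $(s_k,s_{k+1})$. Moreover,
\begin{equation}\label{eq:cross}
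T_1\leq\lambda_1'<s_1,\qquad T_k\geq0=s_k\ \text{ for large }k .
\end{equation}

\subsection{Integer points}

\begin{proposition}\label{prop:integer}
Let the weights in \eqref{eq:setup} be dominant and integral. If $\eta_1=0$ or $\mu_2\leq\theta a_2$, then the integer points of $P_x(\lambda,\mu)$ inject into those of $P_x(\lambda',\mu')$. Consequently the inclusion \eqref{eq:incl} exists.
\end{proposition}

\begin{proof}
A point with $s_1\leq\lambda_1'$ is sent to itself. Let $s_1>\lambda_1'$. Call $k$ a \emph{cut} if
\[
\bigl(\min\{s_k,T_k\},\ \max\{s_{k+1},T_{k+1}\}\bigr)
\]
is a $k$-step. By \eqref{eq:cross}, some $k$ satisfies $T_k\leq s_k$ and $T_{k+1}\geq s_{k+1}$, and this $k$ is a cut. Let $n$ be the smallest cut, and define
\[
(s_k',T_k')=\begin{cases}(T_k,s_k)&k\leq n,\\ (s_k,T_k)&k>n,\end{cases}\qquad t_k'=T_k'-\eta[k].
\]
The sequences $s'$ and $t'$ have finite support, and their sum is $u$. Since $n$ is a cut, consecutive terms of $s'$ form steps, and so do those of $T'$. As $s_1'=T_1\leq\lambda_1'$, the sequence $s'$ is $\lambda'$-admissible.

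For $t'$ we have $\xi^k(t')=\xi^k(T')-\eta$, so $\xi^k(t')_2\leq\mu_2=\mu_2'$. Condition (A1) follows from the same identity if $\eta_1=0$, and from Lemma~\ref{lem:redundant} if $\mu_2\leq\theta a_2$. Finally, $t_1'=s_1-\eta_1$ satisfies
\[
\mu_1<t_1'\leq\mu_1' .
\]
So $(s',t')\in P_x(\lambda',\mu')$, and it differs from all the points that were sent to themselves.

The cuts depend only on the unordered pairs $\{s_k,T_k\}=\{s_k',T_k'\}$. Hence $n$, and with it $(s,t)$, can be recovered from $(s',t')$. The last assertion follows from Theorem~\ref{thm:rule}.
\end{proof}

\subsection{Real points}

Without the additional hypothesis, the exchange above may violate (A1) for $t'$. Over the reals we can instead choose $s'$ between $T$ and $s$.

\begin{proposition}\label{prop:real}
For real weights satisfying \eqref{eq:setup}, if $P_x(\lambda,\mu)$ is nonempty then so is $P_x(\lambda',\mu')$.
\end{proposition}

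\begin{proof}
Take $(s,t)\in P_x(\lambda,\mu)$. We may assume that $s_1>\lambda_1'$. Define
\[
\phi_k(y)=\min\Bigl\{\frac{h_{k+1}(y-z_k)}{h_k},\ \frac{g_{k+1}(y-z_k)+\lambda_2}{g_k}\Bigr\},
\]
omitting the first entry when $k=1$. Define $\psi_k$ in the same way with $\mu_2$ in place of $\lambda_2$. These functions are concave and increasing, and
\begin{equation}\label{eq:shear}
\phi_k(y+\eta_2h_k)=\psi_k(y)+\eta_2h_{k+1}.
\end{equation}
Conditions (A1) and (A2) for a pair $(s',t')$ say that $s_1',t_1'\geq z_1$, that $s'_{k+1}\leq\phi_k(s_k')$, and that $t'_{k+1}\leq\psi_k(t_k')$.

Consider the concave function $F_k(y)=\phi_k(y)+\psi_k(u_k-y)$. By \eqref{eq:shear},
\[
F_k(t_k+\eta_2h_k)=F_k(s_k)\geq u_{k+1}.
\]
Since $t_k+\eta_2h_k=T_k-\eta_1g_k\leq T_k$, concavity gives
\begin{equation}\label{eq:concave}
F_k(y)\geq u_{k+1}\qquad\text{whenever }T_k\leq y\leq s_k .
\end{equation}

Let $n$ be the first index with $T_n\geq s_n$. It exists and is at least $2$, by \eqref{eq:cross}. Put $s_1'=T_1$. Suppose that $k<n$ and that $s_k'\in[T_k,s_k]$ has been chosen. The values of $s'_{k+1}$ that are allowed for both $s'$ and $t'=u-s'$ form the interval
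\[
J=\bigl[u_{k+1}-\psi_k(u_k-s_k'),\ \phi_k(s_k')\bigr].
\]
It is nonempty by \eqref{eq:concave}. Its upper endpoint is at least $\phi_k(T_k)\geq T_{k+1}$. Its lower endpoint is at most $u_{k+1}-\psi_k(t_k)\leq s_{k+1}$. If $k+1<n$, then $J$ meets $[T_{k+1},s_{k+1}]$, and we choose $s'_{k+1}$ in the intersection. If $k+1=n$, then $J$ contains $s_n$, and we put $s'_l=s_l$ for all $l\geq n$.

Finally, $z_1\leq t_1\leq s_1'\leq\lambda_1'$ and $z_1\leq t_1\leq t_1'=s_1-\eta_1\leq\mu_1'$. So $(s',t')\in P_x(\lambda',\mu')$.
\end{proof}

\section{The main result}\label{sec:main}

Let $(\lambda,\mu)\preceq(\lambda',\mu')$, and put
\[
\gamma=\lambda-\lambda',\qquad \eta=\lambda'-\mu .
\]
Then $\lambda-\mu=\eta+\gamma$ and $\lambda'-\mu'=\eta-\gamma$. Inequality \eqref{eq:order} says that $|\langle\eta-\gamma,\kappa\rangle|\leq|\langle\eta+\gamma,\kappa\rangle|$, or equivalently that $\langle\gamma,\kappa\rangle\langle\eta,\kappa\rangle\geq0$. Hence
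\begin{equation}\label{eq:samesign}
\gamma[k]\,\eta[k]\geq0\qquad\text{for all }k\in\Z .
\end{equation}
In particular, $\lambda_i'$ and $\mu_i'$ lie between $\lambda_i$ and $\mu_i$.

We will use three symmetries. We may exchange the labels of the simple roots. We may exchange $\lambda'$ and $\mu'$, which exchanges $\gamma$ and $\eta$. We may also exchange the members of both pairs, which negates $\gamma$ and $\eta$. If $\gamma=0$ or $\eta=0$ there is nothing to prove, so we assume that both are nonzero.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part (1).} Let $\delta=\lambda-\mu$. Suppose that the sequence $\delta[k]$ took both strict signs on $k\geq1$ and also on $k\leq0$. Applying Lemma~\ref{lem:seq}(2) to $\pm\delta$ would give $\delta[0]=\delta[1]=0$, and so $\delta=0$, a contradiction. Using the symmetries, we may therefore assume that $\delta\in C$. Then $\gamma,\eta\in C$ by \eqref{eq:samesign}. Since $\gamma_2\eta_2\geq0$, Lemma~\ref{lem:seq}(4) gives $\chi\in\{\omega_2,\zeta\}$ such that
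\[
\gamma=p\,\omega_1+q\,\chi,\qquad \eta=p'\omega_1+q'\chi,\qquad p,q,p',q'\geq0 .
\]

Let $\lambda+\mu-\beta$ lie in the saturated support of $(\lambda,\mu)$. After dilating all the weights, we may assume that $c_\beta(\lambda,\mu)>0$. By Theorem~\ref{thm:rule}, there is a profile $x$ of degree $\beta$ with $P_x(\lambda,\mu)\neq\varnothing$. Put
\[
K=\Bigl\{\xi\in\R^2:\ P_x\Bigl(\frac{\lambda+\mu+\xi}2,\frac{\lambda+\mu-\xi}2\Bigr)\neq\varnothing\Bigr\}.
\]
The set $K$ is convex, because for fixed $x$ the conditions of Definition~\ref{def:adm} are jointly linear in the sequences and the weights. Exchanging $s$ and $t$ shows that $K=-K$.

We know that $K$ contains $\delta=(p+p')\omega_1+(q+q')\chi$. Apply Proposition~\ref{prop:real} with $(q+q')\chi$ in the role of $\eta$. It shows that $K$ also contains $-(p+p')\omega_1+(q+q')\chi$. So $K$ contains the parallelogram with vertices $\pm(p+p')\omega_1\pm(q+q')\chi$, and in particular the point $\eta-\gamma$. Thus $P_x(\lambda',\mu')$ is a nonempty rational polytope. Choose a rational point in it, and let $N$ be a common denominator. The formulas \eqref{eq:zu} are positively homogeneous, so $N$ times this point is an integer point of $P_{Nx}(N\lambda',N\mu')$. By Theorem~\ref{thm:rule}, $c_{N\beta}(N\lambda',N\mu')>0$.

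\textbf{Part (3).} Here $\gamma=p\,\omega_1$. The hypotheses are unchanged when the members of both pairs are exchanged, so we may assume that $p>0$. Then $\eta\in C$ by \eqref{eq:samesign}, and Proposition~\ref{prop:integer} applies.

\textbf{Part (2).} We pass through the intermediate pair
\[
\lambda''=(\lambda_1',\lambda_2),\qquad \mu''=(\mu_1',\mu_2).
\]
We apply Proposition~\ref{prop:integer} to go from $(\lambda,\mu)$ to $(\lambda'',\mu'')$. We then apply it with the labels exchanged to reach $(\lambda',\mu')$. All six weights satisfy the bounds in (2), so only the cone condition in \eqref{eq:setup} has to be checked. Let $C'$ be the cone $C$ for the exchanged labels. By \eqref{eq:samesign} for $k=0,1$, and after negating $\gamma$ and $\eta$ if necessary, there are two cases.

\emph{Case 1: $\gamma$ and $\eta$ are dominant.} Exchanging $\lambda'$ and $\mu'$ if necessary, we may assume that $\eta_1\geq\gamma_1$. The two steps involve the weights
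\[
\lambda''-\mu=(\eta_1,\ \gamma_2+\eta_2),\qquad \lambda'-\mu''=(\eta_1-\gamma_1,\ \eta_2).
\]
Both are dominant, so they lie in $C\cap C'$.

\emph{Case 2: $\gamma=(p,-q)$ and $\eta=(p',-q')$, where $p,q,p',q'$ are nonnegative integers with $p+p'>0$ and $q+q'>0$.} The bounds give
\[
p+p'\leq\lambda_1\leq\theta a_1<a_1,\qquad q+q'\leq\mu_2\leq\theta a_2<a_2 .
\]
So $\gamma[2]=a_2p-q$ is positive if $p>0$ and negative if $p=0$, and likewise for $\eta$. By \eqref{eq:samesign}, both $p$ and $p'$ are positive. The same argument with $\gamma[-1]=a_1q-p$ shows that $q$ and $q'$ are positive.

For the first step we have $\lambda''-\mu=(p',-q-q')$. It lies in $C$ by Lemma~\ref{lem:seq}(3), since $p'\geq1$ and $q+q'\leq\theta a_2$. In the second step it is $\mu''$ whose coordinate decreases, so we apply the proposition to $(\mu'',\lambda'')$ and $(\mu',\lambda')$. The relevant weight is $\mu'-\lambda''=(p-p',q')$. It lies in $C'$, since $q'\geq1$ and $p-p'\geq-\theta a_1$.
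\end{proof}

The simpler form of the bound quoted in the introduction follows from the identity $a_1-\theta a_1=1/(\theta a_2)$ and its counterpart with the labels exchanged. When $a_1,a_2\geq2$, they give $a_i-1\leq\theta a_i<a_i$.

\begin{remark}\label{rem:three}
Part (1) needs only three of the inequalities \eqref{eq:order}. It is enough to assume them for $\alpha_1^\vee$, for $\alpha_2^\vee$, and for one vector $\kappa=\alpha_1^\vee+r\alpha_2^\vee$ with $1/(\theta a_2)\leq r\leq\theta a_1$. Indeed, $\lambda-\mu$ has the same weak sign on $\kappa$ as on one of the simple coroots. By the symmetries, we may assume that it is nonnegative on $\alpha_1^\vee$ and $\kappa$. Then so are $\gamma$ and $\eta$, and they lie in $C$ by Lemma~\ref{lem:seq}(3). The rest of the proof is unchanged. In affine type $\kappa$ is a multiple of the canonical central element. So saturated supports grow along the \emph{small order} of \cite[Definition~3.11]{GJ} in type $A_2^{(2)}$, as was shown there in type $A_1^{(1)}$.
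\end{remark}

\begin{remark}\label{rem:gap}
The interval $J$ in the proof of Proposition~\ref{prop:real} is nonempty, but it need not contain an integer. Lemma~\ref{lem:redundant} avoids this difficulty for bounded weights. For larger weights, a proof of \eqref{eq:incl} by this method may have to move points between different profiles. We leave this case of Conjecture~\ref{conj} open.
\end{remark}

Our last example illustrates the rule. It also shows why Section~\ref{sec:transfer} changes only the coordinate with which the construction of Section~\ref{sec:rule} begins.

\begin{example}
Let $a_1=a_2=2$ and $\beta=\alpha_1+2\alpha_2$, so that $g_k=k$ and $h_k=k-1$. The three elements of $B(\infty)$ of weight $-\beta$ give the following data, with trailing zeros omitted.
\[
\begin{array}{c|c|c|c}
x&s&t&\text{condition for }(s,t)\in P_x(\lambda,\mu)\\ \hline
(1,2)&(1,2)&(0,2)&\lambda_1\geq1,\ \mu_2\geq2\\
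(1,2)&(0,2)&(1,2)&\lambda_2\geq2,\ \mu_1\geq1\\
(1,2,1)&(0,1,1)&(0,1,1)&\lambda_2\geq1,\ \mu_2\geq1
\end{array}
\]
Take $\lambda=(1,2)$, $\mu=(1,0)$ and $\lambda'=\mu'=(1,1)$. Then $c_\beta(\lambda,\mu)=c_\beta(\lambda',\mu')=1$, but the two contributions have different profiles. Here it is the second coordinate that moves. After the labels are exchanged, Proposition~\ref{prop:integer} applies because $\mu_1=1=\theta a_1$, and it gives an injection that preserves the new profiles.
\end{example}

\end{document}
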